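\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pee}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fI}{\mathfrak I}
\newcommand{\Bl}{\widetilde{S^{[m]} \times X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Ideal sheaves of fibers and a point]
{On the moduli space of ideal sheaves of fibers and a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Katz, Li and Qin that
the moduli space of $m$ fibers and one point, in a $3$-fold
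fibered in curves of genus $g$, is a smooth blow-up. The proof
applies when $g \ge 1$ or $m \le 1$. We show that the statement
is false in all the remaining cases.
\end{abstract}

\maketitle

\section{Introduction}

The Donaldson-Thomas invariants of a $3$-fold are integrals over
moduli spaces of ideal sheaves of curves \cite{Tho, MNOP}.
These spaces can seldom be described explicitly. When a single
point is added to a curve, however, one expects a blow-up along
the universal curve. Results of this kind were given by Katz
\cite{Kat} for certain local complete intersections, by
Chen-Nollet \cite{CN} for plane curves in $\Pee^3$, and by
Katz-Li-Qin \cite{KLQ} in the following situation.

Let $\mu: X \to S$ be a morphism from a smooth complex projective
$3$-fold to a smooth connected projective surface. Suppose that
$\mu$ is Zariski-locally trivial, with fiber a smooth irreducible
curve $C$ of genus $g$ and class $\beta \in H_2(X; \Z)$.
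For $m, n \ge 0$, write
$$\fI_{m,n} = \fI_{m(1-g)+n}(X, m\beta)$$
for the moduli space of ideal sheaves of subschemes $Z \subset X$
with $\dim Z \le 1$, $[Z] = m\beta$ and
$\chi(\cO_Z) = m(1-g)+n$. The map $\xi \mapsto \mu^{-1}(\xi)$
identifies the Hilbert scheme of points $S^{[m]}$ with
$\fI_{m,0}$, as we shall check along the way. Denote by $\Bl$
the blow-up of $S^{[m]} \times X$ along the universal curve.

\begin{theorem} \label{main}
The blow-up $\Bl$ is smooth and irreducible.

{\rm (i)} If $g \ge 1$ or $m \le 1$, then
$$\fI_{m(1-g)+1}(X, m\beta) \cong \Bl.$$
In particular, this moduli space is smooth.

{\rm (ii)} If $g = 0$ and $m \ge 2$, then
$\fI_{m(1-g)+1}(X, m\beta)$ is reducible and singular, and
$\Bl$ embeds in it as one of its irreducible components.
\end{theorem}

The conclusion of (i) is Theorem~1.1 of \cite{KLQ}, where it is
stated for all $g$ and $m$.\footnote{All references to \cite{KLQ}
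are to the arXiv version, which we have not compared with the
journal version.} By (ii), it cannot be proved in that generality:
part (i) covers exactly the cases in which it is true. The
application to Donaldson-Thomas invariants in \cite{KLQ} has
$g = 1$ and is unaffected.

The argument in \cite{KLQ} has three ingredients. The first is
that the extra point can be removed from a flat family so as to
leave a flat family. This is asserted there without proof, and it
is what fails in case (ii). The second is the theorem of
Ellingsrud-Str\o mme \cite{ES} that the projectivized universal
ideal on $S^{[m]} \times S$ is a blow-up. This rests on codimension
estimates for the loci where the ideal needs a given number of
generators. The third is the smoothness of the nested Hilbert
scheme $S^{[m,m+1]}$, proved by Cheah \cite{Che} using torus fixed
points and by Tikhomirov \cite{Tik} using a Kodaira-Spencer map
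(see Ryan-Taylor \cite{RT} for a streamlined version).

We prove (i) in Sect.~\ref{sect_main} without assuming any of
these. The key step, Lemma~\ref{split}, removes the extra point.
It comes down to the fact that a function with at most one simple
pole on a curve of positive genus is constant. Smoothness is
obtained in Lemma~\ref{smooth} by lifting a matrix while keeping
one row zero at a point. Once smoothness is known, the blow-up
description follows from connectedness, so no strata or tangent
spaces have to be computed.

Several of the tools are borrowed. The morphism $\Phi$ below is
the construction of \cite{ES, KLQ}. Ricolfi \cite{Ric} compared
Quot and Hilbert schemes over Artin rings in a similar way, for a
fixed smooth curve and by means of relative cycles. Regarding a
curve in $S \times C$ as a family over $C$ is the point of view of
quasimap theory \cite{Nes}. Lifting a Hilbert-Burch matrix is the
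classical method of deforming in codimension two \cite{Sch}. It is
applied to $S^{[m]}$ in \cite{EkS}, and such matrices are deformed
together with a point in \cite{CN}.

In Sect.~\ref{sect_rat}, we prove (ii) by writing down a family
of double lines.

\section{\bf The moduli space $\fI_{m,1}$ and the main theorem}
\label{sect_main}

\subsection{\bf Conventions and standard facts}
$\,$
\smallskip

As in \cite{KLQ}, the space $\fI_{m,n}$ is an open and closed
subscheme of the Hilbert scheme of $X$. The letters $A, A'$ denote
finite-dimensional local $\C$-algebras. A subscript $A$ means base
change from $\C$ to $A$, and a bar means reduction modulo the
maximal ideal of $A$.

For a variety $V$, we regard $x \in V(A)$ as a closed subscheme
of $V_A$. Suppose that a coherent sheaf on $V_A$ has finite support
and that its sections form a free $A$-module of rank one. Then it
is isomorphic to $\cO_x$ for a unique $x \in V(A)$. Indeed, it is
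supported at one point, and the local ring there acts through an
$A$-algebra map to ${\rm End}_A(A) = A$.

We use the connectedness of $S^{[m]}$ \cite{Fog} and three
textbook facts.

\begin{enumerate}
\item[(A)] {\it Infinitesimal criteria} \cite[\S\S 17--18]{EGA}.
A morphism $P \to H$ of projective $\C$-schemes is a closed
immersion (respectively, an isomorphism) if $P(A) \to H(A)$ is
injective (respectively, bijective) for all $A$. The scheme $P$
is smooth if $P(A') \to P(A)$ is onto for all surjections
$A' \to A$.

\item[(B)] {\it Flatness criterion} \cite[Theorem~22.5]{Mat}.
Let $\Gamma \to \Lambda$ be a local map of Noetherian local rings,
and $e: E \to F$ a map of finite $\Lambda$-modules with $F$ flat
over $\Gamma$. If $e$ is injective modulo the maximal ideal of
$\Gamma$, then $e$ is injective and $\coker e$ is flat over
$\Gamma$.

\item[(C)] {\it Hilbert-Burch theorem} \cite[Theorem~20.15]{Eis}.
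If $\Lambda$ is a Noetherian local ring and
$0 \to \Lambda^r \xrightarrow{M} \Lambda^{r+1}
\xrightarrow{f} \Lambda$ is exact, then $f = a\,\Delta(M)$ for
some $a \in \Lambda$. Here $\Delta(M)$ is the row of signed
maximal minors of $M$.
\end{enumerate}

\subsection{\bf A relation between $\fI_{m,0}$ and $\fI_{m,1}$}
$\,$
\smallskip

Let $\mathcal C \subset S^{[m]} \times X$ be the inverse image of
the universal subscheme of $S^{[m]} \times S$. Let $\cI$ be its
ideal sheaf, and put $P = \Proj \Sym \cI$. Since $\mathcal C$ is
flat over $S^{[m]}$, a $T$-point of $P$ is a triple
$(\xi, x, \lambda)$. Here $\xi \in S^{[m]}(T)$, $x$ is a section
of $T \times X \to T$, and
$$\lambda: I_Y \twoheadrightarrow x_*L, \qquad Y = \mu^{-1}(\xi),$$
is a quotient with $L$ invertible on $T$. The subscheme $Z$ with
ideal $\ker \lambda$ satisfies
\begin{equation} \label{seq}
0 \to x_*L \to \cO_Z \to \cO_Y \to 0.
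\end{equation}
So $Z$ is flat over $T$ with fibers in $\fI_{m,1}$, and we obtain
a morphism
$$\Phi: P \to \fI_{m,1}.$$

\begin{lemma} \label{inj}
The map $P(A) \to \fI_{m,1}(A)$ is injective for every $A$.
\end{lemma}
\begin{proof}
As $Y \cong \xi \times C$, no nonzero section of $\cO_Y$ has finite
support. By (\ref{seq}), $I_Y/I_Z$ is the subsheaf of $\cO_Z$ of
sections with finite support. Hence $Z$ determines $Y$, and with
it $\xi$, the quotient $\lambda: I_Y \to I_Y/I_Z$, and $x$.
\end{proof}

\begin{lemma} \label{split}
Let $Z \in \fI_{m,n}(A)$.

{\rm (i)} If $n = 0$, then $Z = \mu^{-1}(\xi)$ for some
$\xi \in S^{[m]}(A)$.

{\rm (ii)} If $n = 1$, and $g \ge 1$ or $m \le 1$, then $Z$
contains a subscheme $Y = \mu^{-1}(\xi)$ with $\xi \in S^{[m]}(A)$
and $I_Y/I_Z \cong \cO_x$ for some $x \in X(A)$.
\end{lemma}
\begin{proof}
Since $\mu_*[\overline Z] = 0$ and $S$ is projective,
$\mu(\overline Z)$ is finite. So $Z$ lies over a finite subscheme
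$\Sigma = \Spec B$ of $S$, and
$\mu^{-1}(\Sigma) \cong \Sigma \times C$. Put $\cO = \cO_{C_A}$.
Projecting to $C_A$, we view $\cO_Z$ as an $A$-flat quotient
algebra $F$ of $B \otimes_\C \cO$. The sheaf $\overline F$ on $C$
has rank $m$ and Euler characteristic $m(1-g)+n$.

Choose $e_1, \ldots, e_m \in B$ giving a basis of $\overline F$ at
the generic point of $C$, with $e_1 = 1$ if $m = 1$. The resulting
map $\cO_C^m \to \overline F$ is injective, and its cokernel has
length $n$. By (B), the $e_i$ give an inclusion $\cO^m \subset F$
with $A$-flat quotient. If $n = 0$, then $F = \cO^m$.

Let $n = 1$. Then $F/\cO^m \cong \cO_D$ for some $D \in C(A)$,
which is a Cartier divisor on $C_A$. If $t$ is a local equation of
$D$, then $tF \subset \cO^m$. Hence the identity of $\cO^m$
extends to
$$\rho: F \to \cO(D)^m, \qquad \rho(v) = t^{-1} \cdot (tv).$$
We claim that $\rho$ has no pole, that is, $\rho(F) = \cO^m$.
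For $m = 0$ this is trivial.

Suppose that $g \ge 1$. A composition series of $A$ filters
$\cO(D)$ by $\dim_\C A$ copies of $\cO_C(\overline D)$, and
$h^0(\cO_C(\overline D)) = 1$. So $H^0(\cO(D))$ consists only of
the constants $A$. Since $F$ is generated by global sections,
the claim follows.

Suppose that $m = 1$, so that $\cO$ is a subring of $F$. Near $D$,
let $v \in F$ generate $F/\cO \cong \cO/(t)$, and put
$b = tv \in \cO$. Then $bv = tv^2 \in tF \subset \cO$. So $b$
annihilates $\cO/(t)$, and $\rho(v) = b/t \in \cO$. This proves
the claim.

Thus $F = \cO^m \oplus N$, where $N = \ker \rho \cong \cO_D$.
Moreover $N$ is an ideal of $F$, being the annihilator of $t$.
When $n = 0$, we put $N = 0$. In both cases, let $Y \subset Z$ be
the subscheme defined by $N$. The surjection
$$B \otimes_\C \cO \to \cO_Y = F/N \cong \cO^m$$
is a matrix with entries in $H^0(\cO) = A$. Its kernel is therefore
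$J \otimes_A \cO$, where $J$ is the kernel of an $A$-linear
surjection $B_A \to A^m$. Being the space of global sections of an
ideal sheaf, $J$ is an ideal. It defines $\xi \in S^{[m]}(A)$ with
$Y = \mu^{-1}(\xi)$. This proves (i). In case (ii), $I_Y/I_Z = N$
has finite support and is free of rank one over $A$, so it has
the form $\cO_x$.
\end{proof}

\subsection{\bf Smoothness and the blow-up}
$\,$
\smallskip

\begin{lemma} \label{smooth}
For all $g$ and $m$, the scheme $P$ is smooth and irreducible,
and $P = \Bl$.
\end{lemma}
\begin{proof}
Let $A' \to A$ be surjective. We must lift a given
$(\xi, x, \lambda) \in P(A)$. As $X$ is smooth, $x$ lifts to some
$x' \in X(A')$. Let $s = \mu(\overline x)$, let $R = \cO_{S,s}$,
and let
$$\sigma: R_A \to A, \qquad \sigma': R_{A'} \to A'$$
be evaluation at $\mu(x)$ and $\mu(x')$. Let $I \subset R_A$ be
the stalk of $I_\xi$. Since $I_Y = \mu^*I_\xi$, the quotient
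$\lambda$ amounts to a $\sigma$-linear surjection $I \to A$.

Choose generators $f = (f_0, \ldots, f_r)$ of $I$ with
$\lambda(f_0) = 1$ and $\lambda(f_i) = 0$ for $i > 0$, and let $K$
be their module of relations. As $R_A/I$ is $A$-flat, so is $K$,
and $\overline K = \ker \overline f$. The latter is free of rank
$r$, because $R$ is regular of dimension two. By (B) and Nakayama's
lemma, a basis of $\overline K$ lifts to a basis of $K$. So we have
an exact sequence
$$0 \to R_A^r \xrightarrow{\ M\ } R_A^{r+1}
\xrightarrow{\ f\ } R_A,$$
with $f = a\,\Delta(M)$ by (C). Applying $\lambda$ to $fM = 0$
shows that $\sigma$ kills the top row of $M$.

Lift $a$ and $M$ to $a'$ and $M'$ over $R_{A'}$. Replacing each
entry $h$ in the top row of $M'$ by $h - \sigma'(h)$, we may assume
that $\sigma'$ kills this row. Since $\Delta(M')M' = 0$, the row
$a'\Delta(M')$ defines a map $\coker M' \to R_{A'}$, and this map
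reduces to the inclusion $\overline I \subset R$. By (B), it
identifies $\coker M'$ with an ideal $I'$ whose quotient is
$A'$-flat. Thus $I'$ lifts the part of $\xi$ at $s$. The map
$(h_0, \ldots, h_r) \mapsto \sigma'(h_0)$ kills the columns of
$M'$, so it gives a surjection $I' \to A'$ lifting $\lambda$.
The parts of $\xi$ at other points lift in the same way, with no
condition on the top row. By (A), $P$ is smooth.

The fibers of the proper map $P \to S^{[m]} \times X$ are nonempty
projective spaces, and the target is connected. So $P$ is
connected, and hence integral. The surjection
$\Sym \cI \to \bigoplus_k \cI^k$ makes $\Bl$ a closed subscheme of
$P$. This subscheme contains the nonempty open set lying over the
complement of $\mathcal C$, so it equals $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~{\rm (i)}]
The subscheme $\mu^{-1}(\xi)$ determines $\xi$. So
Lemma~\ref{split}~(i) and (A) give $S^{[m]} \cong \fI_{m,0}$ for
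all $g$ and $m$, with universal curve $\mathcal C$. By
Lemma~\ref{smooth}, the blow-up along $\mathcal C$ is $P$, and it
is smooth and irreducible. If $g \ge 1$ or $m \le 1$, then $\Phi$
is bijective on $A$-points by Lemma~\ref{inj} and
Lemma~\ref{split}~(ii). By (A), it is an isomorphism.
\end{proof}

\section{\bf The moduli space $\fI_{m,1}$ for rational fibers}
\label{sect_rat}

On $\Pee^1$ there are functions with a single simple pole, and the
map $\rho$ above can have a pole. This happens for double lines
of the kind constructed by Ferrand \cite{Fer} (see \cite{BCH} for
Hilbert schemes of double lines in products of projective spaces).
The next result completes the proof of Theorem~\ref{main}.

\begin{proposition} \label{rat}
Let $g = 0$ and $m \ge 2$. Then,

{\rm (i)} $\Phi$ is a closed immersion, and its image is an
irreducible component of $\fI_{m,1}$;

{\rm (ii)} this component meets another one, so $\fI_{m,1}$ is
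reducible and singular.
\end{proposition}
\begin{proof}
(i) By Lemma~\ref{inj} and (A), $\Phi$ is a closed immersion.
Its image is irreducible by Lemma~\ref{smooth}. The smooth
subschemes $Z$ form an open subset of $\fI_{m,1}$. They are the
disjoint unions of $m$ fibers and one point, so this open subset
is nonempty and lies in $\Phi(P)$. Hence $\Phi(P)$ is a component.

(ii) Let $u, v$ be local parameters at a point $s \in S$, and let
$\Sigma \subset S$ be the subscheme at $s$ with ideal $(u,v)^2$.
Write $\cO = \cO_{\Pee^1}$, and let $y, z$ be homogeneous
coordinates on $\Pee^1$. The structure sheaf of
$\mu^{-1}(\Sigma) \cong \Sigma \times \Pee^1$ is
$\cO \oplus \cO u \oplus \cO v$, and every $\cO$-submodule of
$\cO u \oplus \cO v$ is an ideal. For $\tau \in \C$, let $W_\tau$
be the subscheme defined by the image of
$$yu + \tau z v: \ \cO(-1) \to \cO u \oplus \cO v.$$
This map is injective for every $\tau$. So the $W_\tau$ form a flat
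family by (B), with $[W_\tau] = 2\beta$ and
$\chi(\cO_{W_\tau}) = 3$. Let $Z_\tau$ be the disjoint union of
$W_\tau$ and $m-2$ other fixed fibers. Then
$\chi(\cO_{Z_\tau}) = m+1$, so $\tau \mapsto Z_\tau$ is a morphism
$\mathbb A^1 \to \fI_{m,1}$.

For $\tau \ne 0$, the sheaf $\cO_{W_\tau} \cong \cO \oplus \cO(1)$
has no nonzero section with finite support. By (\ref{seq}),
$Z_\tau \notin \Phi(P)$. On the other hand,
$$\cO_{W_0} = \cO \oplus \cO_p\, u \oplus \cO v,$$
where $p$ is the point $y = 0$. The middle summand is an ideal of
length one. It cuts out $\mu^{-1}(\eta)$, where
$I_\eta = (u, v^2)$. Hence $Z_0 \in \Phi(P)$. An irreducible
component containing the image of $\mathbb A^1$ therefore differs
from $\Phi(P)$ and meets it at $Z_0$.
\end{proof}

\begin{remark}
For $\tau \ne 0$, the curve $Z_\tau$ has the same support as a
member of $\fI_{m,0}$, but it contains no member of $\fI_{m,0}$ as
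a subscheme. So the exact sequence (2.4) of \cite{KLQ} does not
follow from equality of supports. For the same reason, saturating
the ideals of the family $Z_\tau$ cannot give a flat family in
$\fI_{m,0}$, as the proof of \cite[Lemma~2.2]{KLQ} would require.
\end{remark}

\end{document}
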